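# Optimal strong approximation of the invasion percolation cluster on a regular tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, Goodman and Merle proved that the invasion percolation cluster (IPC) on the $\sigma$-ary tree converges in law, after rescaling, to a random real tree. We determine how close the two trees can be made. They can be coupled so that, almost surely, the Gromov–Hausdorff distance between their unrescaled balls of radius $k$ is asymptotic to
$$\frac{\sigma+1}{6(\sigma-1)}\,\log k ,$$
and no coupling achieves a smaller constant. The same holds for the incipient infinite cluster.

## 1. Introduction and main results

Invasion percolation is a growth process that has no parameter and yet behaves critically. The model is due to Wilkinson and Willemsen [17], and its study on trees began with Nickel and Wilkinson [15]. Angel, Goodman, den Hollander and Slade [3] described the cluster on a regular tree as a backbone carrying subcritical percolation clusters. Angel, Goodman and Merle [4] used this description to find its scaling limit. Later work treats other underlying trees, such as the Poisson-weighted infinite tree [2] and Galton–Watson trees [9, 13]. We know of no earlier rate of convergence for the limit theorem of [4]. Here we find the optimal rate, together with its constant.

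Fix $\sigma\ge2$, and give i.i.d. uniform weights to the edges of the rooted tree in which every vertex has $\sigma$ children. Start from the root and repeatedly add the lightest edge on the boundary of the current cluster. The union of these clusters is the IPC.

### 1.1. Strong approximation of trees

We regard a discrete tree as a real tree with edges of length one. In a rooted tree $X$, write $|x|$ for the height of $x$ and $x\wedge y$ for the last common ancestor of $x$ and $y$. Let $X[k]=\{x:|x|\le k\}$. The pointed Gromov–Hausdorff distance $d_{GH}$ is half the infimum of the distortions of correspondences that pair the two roots.

The limit tree is defined as follows. Let $L(t)$ be the lowest ordinate of a point with abscissa at most $t$ in a unit Poisson process on $(0,\infty)^2$. For $\ell\ge0$, let $\mathbb N_\ell$ be the excursion measure of the Lévy tree with branching mechanism $\ell u+u^2$. This is the tree coded by twice an excursion of Brownian motion with drift $-\ell$, normalized by
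$$\mathbb N_\ell(\text{height}>h)=\frac{\ell}{e^{\ell h}-1}\qquad(=1/h\text{ if }\ell=0).$$
Given $L$, graft on the half-line $[0,\infty)$ the atoms of a Poisson process of intensity $2\,dt\,\mathbb N_{L(t)}$, and call the result $\mathcal T$. Its law is invariant under scaling and does not depend on $\sigma$. Theorem 1.1 of [4] gives the convergence in law of $k^{-1}\mathrm{IPC}$ in the pointed Gromov–Hausdorff topology, and $\mathcal T$ is the limit.

Throughout the paper,
$$\kappa=\frac{\sigma+1}{3(\sigma-1)}\in\left(\tfrac13,1\right].$$

**Theorem 1.1.** *There is a coupling of the IPC and $\mathcal T$ under which, almost surely,*
$$\lim_{k\to\infty}\frac{d_{GH}(\mathrm{IPC}[k],\mathcal T[k])}{\log k}=\frac\kappa2 .$$

Since $k^{-1}\mathcal T$ has the law of $\mathcal T$, this contains Theorem 1.1 of [4], which our proof does not use. For the rescaled trees, balls of any fixed radius are at distance $(\kappa/2+o(1))\,k^{-1}\log k$. Neither the order nor the constant can be improved, even by couplings that depend on $k$.

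**Theorem 1.2.** *Under every coupling of the IPC and $\mathcal T$, almost surely,*
$$\liminf_{k\to\infty}\frac{d_{GH}(\mathrm{IPC}[k],\mathcal T[k])}{\log k}\ge\frac\kappa2 .$$
*Moreover, for $\alpha<\kappa/2$, the probability that $d_{GH}(\mathrm{IPC}[k],\mathcal T[k])\le\alpha\log k$ tends to $0$ uniformly over all couplings.*

The optimal constant is $1/2$ on the binary tree and decreases to $1/6$ as $\sigma\to\infty$. The two theorems form an analogue, with an exact constant, of the Komlós–Major–Tusnády approximation of random walk [11]. They concern the metric structure only. We claim no rate for the contour and height functions that are also studied in [4].

### 1.2. The incipient infinite cluster

Kesten's incipient infinite cluster (IIC) [10] is a backbone carrying critical percolation clusters. Its scaling limit [4, Theorem 1.6] is the tree $\mathcal T_0$ obtained by putting $L\equiv0$ above.

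**Theorem 1.3.** *Theorems 1.1 and 1.2 hold, with the same constant, for the IIC and $\mathcal T_0$.*

## 2. Background and overview

Constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\sigma$ unless indicated otherwise. Exponential variables have mean one unless another mean is stated.

### 2.1. Segments of the IPC and of its limit

Let $\theta(w)$ be the probability that the root percolates at parameter $w$. We use the following description from [3, Proposition 2.1, (2.5), Lemma 2.2 and Proposition 3.1]. The IPC has a unique infinite branch, the backbone. There is a Markov chain $(W_j)_{j\ge0}$ with the two properties below, where $\lambda_j=1-\sigma W_j(1-\theta(W_j))^{(\sigma-1)/\sigma}$.

* The variable $\theta(W_0)$ is uniform on $(0,1)$. Given $W_j$, we have $W_{j+1}=W_j$ with probability $1-\lambda_j$. Otherwise $\theta(W_{j+1})$ is uniform on $(0,\theta(W_j))$.
* Given the chain, the $\sigma-1$ side edges at the $j$th backbone vertex lead to percolation clusters of parameter $(1-\lambda_j)/\sigma$. The side edge itself is subject to percolation, and all these clusters are independent.

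As in [4], we cut the tree wherever the parameter changes.

**Definition 2.1.** A *discrete $(\ell,n)$-segment* is a path $0,1,\dots,n$ in which each of the vertices $1,\dots,n$ has $\sigma-1$ side edges, leading to independent percolation clusters of parameter $(1-\ell)/\sigma$. A *continuous $(\ell,\xi)$-segment* is the interval $[0,\xi]$ with trees grafted at intensity $2\,dt\,\mathbb N_\ell$. The path or interval is the backbone of the segment.

From $1-\theta(w)=(1-w\theta(w))^\sigma$ we get $\lambda_j=f(\theta(W_j))$, where
$$f(\theta)=1-\sigma\Big(\sum_{i=0}^{\sigma-1}(1-\theta)^{-i/\sigma}\Big)^{-1}.$$
This function is smooth on $[0,1)$, with $f(0)=0$ and $f'>0$. The distinct values of $\theta(W_j)$ form a Poisson process of intensity $d\theta/\theta$ on $(0,1)$.

Hence the IPC, with one edge added below its root, is a concatenation of discrete segments in decreasing order of parameter. The parameters form a Poisson process whose intensity is $(\ell^{-1}+O(1))\,d\ell$ on $(0,\frac12]$ and has finite mass on $(\frac12,1)$. Given the parameters, the lengths are independent and geometric on $\{1,2,\dots\}$, with means $1/\ell$.

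Likewise, $\mathcal T$ is a concatenation of continuous segments. Their parameters are the values of $L$, which form a Poisson process of intensity $d\ell/\ell$. Their lengths are conditionally independent exponentials with means $1/\ell$.

In either tree, number the segments of parameter at most $\frac12$ in order. The law of large numbers and the Borel–Cantelli lemma give, almost surely,
$$\log(1/\ell_i)\sim\log(\text{length of segment }i)\sim i. \tag{2.1}$$
In particular, the parameter at backbone height $t$ is $t^{-1+o(1)}$.

### 2.2. Encoding segments by labels

We grow both kinds of segment from branches, each with a label that determines its length.

*Continuous branches.* Let $\psi$ be continuous, with $u^2\le\psi(u)\le\ell u+2u^2$. Then
$$H(u)=\int_u^\infty\frac{dw}{\psi(w)}\le\frac1u$$
is a decreasing bijection of $(0,\infty)$. A branch with base height $t$ and label $u$ is an arc from height $t$ up to its top $\bar t=t+H(u)$. It has its own Poisson process of intensity $2\,dt'\,dy$ on $(t,\infty)\times(0,\infty)$. Each point $(t',y)$ with $t'<\bar t$ produces a child branch, attached at height $t'$, with label
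$$H^{-1}(\bar t-t')+y .$$
Equivalently, children of length $h<\bar t-t'$ appear at intensity $2\,dt'\,\nu(h)\,dh$, where $\nu=\psi\circ H^{-1}$. No descendant of the branch rises above $\bar t$.

On a backbone $[0,\xi]$, a Poisson point $(t',y)$ with $t'\le \xi$ produces a branch with label $y$. We call the completion of the resulting tree a *$\psi$-segment*.

For $\psi_0(u)=\ell u+u^2$ we write $H_0$ and $\nu_0$. A $\psi_0$-segment is a continuous $(\ell,\xi)$-segment. This follows by iterating Williams' decomposition [1, Lemma 3.1 and Theorem 3.3]: under $\mathbb N_\ell$, given height $h$, the subtrees along the longest branch are Poisson with intensity $2\,dt\,\mathbb N_\ell(\,\cdot\,;\text{height}<h-t)$. The labels are the levels of Kurtz and Rodrigues [12, Section 2.3].

*Discrete branches.* Let $0\le\ell\le\frac12$, and put
$$p=\frac{1-\ell}\sigma,\qquad a=\frac{\sigma-1}2,\qquad \varphi(w)=-a\log\big(1-p+pe^{-\sigma w/a}\big),\qquad u_*=\varphi(\infty).$$
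Declare an edge with label $u$ open if $u<u_*$. Of the $\sigma$ edges above an open edge, one, called its heir, receives the label $\varphi^{-1}(u)$. The others receive labels $\varphi^{-1}(u)+aE$, with independent exponentials $E$. Side edges of the backbone receive labels $aE$.

This produces a discrete segment. Indeed, if $u$ has the law of $aE$, then
$$\mathbb P\big(u<u_*,\ \varphi^{-1}(u)\le w\big)=p\,(1-e^{-\sigma w/a}).$$
So the edge is open with probability $p$, and $\varphi^{-1}(u)$ is then distributed as the minimum of $\sigma$ independent copies of $aE$. By lack of memory, the $\sigma$ new labels, taken in random order, are independent copies of $aE$. The claim follows by induction.

A discrete branch starts with an edge that is not an heir, and follows heirs for as long as they are open. It may have length zero. Write $b$ for its base height, $\bar b$ for its top, $u$ for its first label, and
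$$u_j=\varphi^{-(j-b)}(u),\qquad b\le j\le\bar b .$$
Its children are indexed by *slots* $i=1,\dots,(\sigma-1)(\bar b-b)$. Slot $i$ lies at height $b'=b+\lceil i/(\sigma-1)\rceil$ and produces a branch with label $u_{b'}+aE_i$. The slots of the backbone are numbered in the same way. Since $\varphi$ is increasing, no descendant of the branch rises above $\bar b$.

The function $w-\varphi(w)$ is convex. At $0$ it vanishes, has nonnegative derivative, and has second derivative bounded below. Hence it is at least $c\min(w,w^2)$. Since $\varphi(w)\le\min(w,u_*)$, we obtain
$$\frac1{\varphi(w)}-\frac1w\ge c\qquad\text{for all }w>0,\qquad\text{and so}\qquad \bar b-b\le C/u. \tag{2.2}$$

### 2.3. Comparing trees

**Definition 2.2.** Rooted trees $X,X'$ are *$(g,\delta)$-close* if they have closed subtrees containing the roots, called *cores*, with two properties.

1. Every point of either tree is within distance $g$ of its core.
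2. There is a correspondence between the cores, pairing the roots, such that $\big||x\wedge y|-|x'\wedge y'|\big|\le\delta$ for any two corresponding pairs $(x,x')$ and $(y,y')$.

For segments, we also require that the cores contain the backbones and that the upper ends of the backbones correspond.

**Lemma 2.3.** *If $X,X'$ are $(g,\delta)$-close, then $d_{GH}(X[k],X'[k])\le g+2\delta$ for all $k$.*

*Proof.* Replace each core point above height $k$ by its ancestor at height $k$. This gives a correspondence between the balls of the cores which still has property 2. Its distortion is at most $4\delta$, because $d(x,y)=|x|+|y|-2|x\wedge y|$.

Let $\pi x$ be the last ancestor of $x$ in the core. Pair $x\in X[k]$ with $x'\in X'[k]$ when $\pi x$ and $\pi x'$ correspond. In both trees, $0\le d(x,y)-d(\pi x,\pi y)\le2g$. The distortion is therefore at most $2g+4\delta$. ∎

### 2.4. Overview

We first explain the constant informally. A critical cluster reaches height $s$ with probability proportional to $1/(s+\kappa\log s+O(1))$, whereas the continuous counterpart is $1/s$. A discrete branch of length $s$ thus plays the part of a continuous branch that is longer by $\kappa\log s$.

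A ball of radius $k$ has about $k^2/s^2$ branches of length of order $s$. Their number has relative fluctuations of order $s/k$, and these hide the correction when $s\gg\sqrt k$. The largest correction that can be detected is therefore about $\kappa\log\sqrt k$.

The difficulty in the upper bound is that a path can change branch of order $\log k$ times. Rounding errors of order one at each change would, if they added up, destroy the constant. Section 3 gives a matching under which errors in position contract. Section 4 shows that errors in the labels obey a maximum principle, and removes the correction above scale $\sqrt k$ by a change of measure. Section 5 assembles the segments. Section 6 proves the lower bound by comparing the lengths of trimmed trees.

## 3. Matching a Poisson process with a row of slots

A continuous branch is driven by a Poisson process, while a discrete branch has exactly one variable in each slot. We couple the two by a random time change, organized in dyadic blocks.

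Let $D\ge1$, let $M\ge8D$ be an integer, and let $|z|\le D$. Let $\Pi$ be a unit Poisson process on $(z,\infty)\times(0,\infty)$. Put $\eta_*=1/(24D)$, and call $(z,M]\times(0,\eta_*]$ the *window*. For $(x,\eta)\in\Pi$, define
$$N(x,\eta)=\#\{(x',\eta')\in\Pi:\ \eta'<\eta,\ |x'-x|\le3/\eta\},$$
$$Z(x,\eta)=\big(1-(x-z)\eta/3\big)_+\,|z|+N(x,\eta)+\sigma. \tag{3.1}$$
Call $\Pi$ *good* if $Z\le D$ at each of its points in the window.

**Lemma 3.1.** *One can construct i.i.d. exponentials $E_1,\dots,E_M$ jointly with $\Pi$ so that the following holds. If $\Pi$ is good, its points in the window are matched to distinct slots in $\{1,\dots,M\}$, and:*

(i) *every unmatched slot $i$ has $E_i\ge\eta_*/2$;*

(ii) *if $(x,\eta)$ is matched to $i$, then*
$$|x-i|\le Z(x,\eta)-\sigma+1,\qquad E_i\ge\eta/2,\qquad |E_i-\eta|\le4D\eta\,(\eta+1/M);$$

(iii) *if in addition $z=0$ and at most $DM\eta$ points of the window lie below level $\eta$, then $|E_i-\eta|\le8D\eta^2$.*

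*Proof.* Halve $\{1,\dots,M\}$ repeatedly into intervals, as evenly as possible. At level $\eta\le\eta_*$, use the partition obtained after $m$ halvings, where $m\ge0$ is least with $M2^{-m}\le1/\eta$. The partition is refined as $\eta$ increases, and its blocks have sizes $B$ satisfying
$$8D\le\min\big(M,1/(3\eta)\big)\le B\le2/\eta .$$
The *territory* of the block $\{j+1,\dots,j+B\}$ is $(j,j+B]$, except that the first block has territory $(z,B]$.

Raise the level from $0$ to $\eta_*$, starting with all slots free. At each level, divide the territory of each block into equal consecutive cells, and give these to its free slots in order. When a point of the window is reached, match it to the owner of the cell in which it falls. That slot is then no longer free. Stop early if the point has $Z>D$.

We claim that, as long as no such point has been met, every block has at most $D$ matched slots and the first inequality of (ii) holds. We argue by induction on the points. Suppose $(x,\eta)$ falls in a block of size $B$ with $N'$ matched slots. The points matched to those slots are within horizontal distance $B+2D\le3/\eta$ of $x$. Thus $N'\le N(x,\eta)$, and $Z\le D$ implies $N'+1\le D$.

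If the block is the first one, put
$$\omega=\frac{x-z}{B-z}\ge\frac{(x-z)\eta}3,\qquad\text{so that}\qquad x=\omega B+(1-\omega)z.$$
The matched slot $i$ has rank $\lceil\omega(B-N')\rceil$ among the free slots of the block, so $|i-\omega B|\le N'+1$. Hence $|x-i|\le(1-\omega)|z|+N'+1$. In any other block the same argument gives $|x-i|\le N'+1$. This proves the claim, and shows that the construction is well defined.

Let $A_i(\eta)$ be the area swept by the cell of slot $i$ up to level $\eta$, and let $A_i$ be its final value. Put $E_i=A_i$ if $i$ is matched. Otherwise, let $E_i$ be $A_i$ plus an independent exponential. A free slot is matched at a rate equal to the width of its cell. So for $s_1,\dots,s_M\ge0$,
$$\prod_i(1+s_i)^{\mathbf 1\{i\text{ is matched by level }\eta\}}\,e^{-s_iA_i(\eta)}$$
is a bounded martingale. Optional stopping gives $\mathbb E\prod_ie^{-s_iE_i}=\prod_i(1+s_i)^{-1}$. Thus the $E_i$ are i.i.d. exponentials.

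In a block with $N'$ matched slots, the width of a cell differs from $1$ by at most
$$\frac{|z|+N'}{B-N'}\le\frac{8(|z|+N')}{7B}\le\frac{16D}{7B}\le\frac27 .$$
Integrating over levels, and using $1/B\le3\eta+1/M$, gives (i) and the rest of (ii).

For $\eta\ge1/M$, (iii) follows from (ii). For $\eta<1/M$, there is a single block up to level $\eta$. The last display then gives $|E_i-\eta|\le\frac87\,\eta\,(DM\eta)/M$. ∎

## 4. Coupling of segments

The main estimate compares a single pair of segments.

**Proposition 4.1.** *For every $\varepsilon>0$ there is $K_0$ with the following property. Suppose that $K\ge K_0$ and*
$$0\le\ell\le1/K,\qquad \sqrt K\le n\le K\log K,\qquad|\xi-n|\le\sqrt{\log K}.$$
*Then a discrete $(\ell,n)$-segment and a continuous $(\ell,\xi)$-segment can be coupled so that they are*
$$\big((\kappa/2+\varepsilon)\log K,\ \varepsilon\log K\big)\text{-close}$$
*with probability at least $1-(\log K)^{-3/2}$.*

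### 4.1. Notation

It suffices to prove the proposition with $C\varepsilon$ in place of $\varepsilon$ in the conclusion. Throughout this section, $K$ is large in terms of $\varepsilon$ and $\sigma$. We put
$$D=\varepsilon\log K,\qquad R=K(\log K)^3,\qquad S=\sqrt K(\log K)^3,$$
$$\psi(u)=\ell u+u^2+\kappa u^3(1-Su)_+ .$$
The functions $H$ and $\nu$ refer to this $\psi$. We have
$$u^2\le\psi(u)\le\ell u+2u^2,\qquad \psi'(u)\ge\ell+u\quad(u\ne1/S). \tag{4.1}$$

### 4.2. A change of measure

The cubic term in $\psi$ is chosen to reproduce the correction $\kappa\log s$ at scales above $S$. It is almost invisible in law.

**Lemma 4.2.** *The laws of the $\psi$-segment and the $\psi_0$-segment of length $n$ are at total variation distance $O((\log K)^{-2})$.*

*Proof.* In either segment, the backbone has a child longer than $R$ with probability at most $2n/R\le2(\log K)^{-2}$. We may therefore delete such children and their descendants.

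Put $h_*=H(1/S)=H_0(1/S)\ge S/2$, and call a branch *long* if its length exceeds $h_*$. We have $\nu=\nu_0$ on $(0,h_*]$. So, given the long branches, the remaining branches have the same law in both segments.

For $h_*<h\le R$, let $u=H^{-1}(h)$ and $\Delta=H_0(u)-h$. Since $0\le\psi(w)/\psi_0(w)-1\le w$ and $H^{-1}(r)\le1/r$,
$$0\le\Delta\le\int_u^{1/S}\frac{w\,dw}{\psi(w)}=\int_{h_*}^hH^{-1}(r)\,dr\le\log K .$$
Also $\nu(h)/\nu_0(h+\Delta)=\psi(u)/\psi_0(u)\in[1,1+1/S]$. For $r\ge h_*$,
$$|(\log\nu_0)'(r)|=\ell+2H_0^{-1}(r)\le3/S.$$
Together these bounds give
$$\big|\log(\nu(h)/\nu_0(h))\big|\le4(\log K)/S. \tag{4.2}$$

Next we count long branches in the $\psi_0$-segment. For a long branch of length $h$, the expected number of long branches among itself and its descendants is at most $(h/h_*)^2$. This follows by induction on generations, from $\nu_0(s)\le s^{-2}$ and
$$1+\int_{h_*}^h2(h-s)\,s^{-2}(s/h_*)^2\,ds=1+(h/h_*-1)^2\le(h/h_*)^2 .$$
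Integrating over the children of the backbone bounds the expected total by $2nR/h_*^2\le8nR/S^2$.

The relative entropy of a Poisson process of intensity $\mu$ with respect to one of intensity $r\mu$ is $\int(r-1-\log r)\,d\mu$. When $|\log r|\le1$, this is at most $\int(\log r)^2d\mu$. By (4.2) and the chain rule over generations, the relative entropy of the long branches under $\psi_0$ with respect to those under $\psi$ is at most
$$\frac{16(\log K)^2}{S^2}\cdot\frac{8nR}{S^2}\le\frac{128}{(\log K)^6}.$$
Pinsker's inequality completes the proof. ∎

### 4.3. Pairing the branches

We now build a discrete $(\ell,n)$-segment and a $\psi$-segment of length $n$ together, one generation of branches at a time. Some discrete branches are paired with continuous ones.

For a pair, write $[b,\bar b]$ and $[t,\bar t\,]$ for the two height intervals, and $u$ for the label of the discrete branch. The *offset* of the pair is $z=(\sigma-1)(t-b)$, and it will always satisfy $|z|\le D$. The pair is *live* if $u\le1/D$.

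By (2.2), we can fix $C_0\ge24$ so that a discrete branch with label $u$ has at most $C_0/u$ slots. For a live pair, express the Poisson process of the continuous branch in the coordinates
$$x=(\sigma-1)(t'-b),\qquad\eta=y/a .$$
It becomes a unit Poisson process on $(z,\infty)\times(0,\infty)$. Apply Lemma 3.1 with $M=\lceil C_0/u\rceil$, and use the resulting $E_i$ for the slots of the discrete branch. Variables of slots above $\bar b$ are discarded. The construction starts with the two backbones, which are treated in the same way with $b=z=u=0$ and $M=(\sigma-1)n$.

Suppose the Poisson process is good. Whenever a matched point and slot both produce a child, we pair the two children. By Lemma 3.1(ii), their offset $z'$, discrete label $u'$ and base heights $t',b'$ satisfy
$$|z'|\le Z(x,\eta)\le D,\qquad u'\ge u+a\eta/2,\qquad|t'-b'|\le D. \tag{4.3}$$

Branches that are not in a live pair use fresh independent randomness. Given the earlier generations, the branches of the current generation in either tree receive independent inputs with the correct laws. Both segments therefore have the required distributions.

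Let $\mathcal E$ be the event that the following three conditions hold.

* The Poisson processes of the backbone and of all live pairs are good.
* Every point in the window of the backbone has $y\ge1/R$.
* Every point in the window of the backbone satisfies the hypothesis of Lemma 3.1(iii).

**Lemma 4.3.** $\mathbb P(\mathcal E^c)\le C_\varepsilon(\log K)^{-2}$.

*Proof.* The second condition fails with probability at most $2n/R$. If the third fails, then for some $j\ge1$ there are $j+1$ points in $(0,M]\times(0,j/(DM))$. This has probability at most
$$\sum_{j\ge1}\frac{(j/D)^{j+1}}{(j+1)!}\le\frac C{D^2}.$$

For the first condition we use a weighted first moment. Define
$$J(s)=\int_0^{2C_0}\!\!\int_0^\infty(1+a\eta/2)^{-q}\exp\big(s(1-x\eta/3)_+\big)\,d\eta\,dx,$$
where $q=q(\sigma)$ is so large that $J(0)\le\frac14$. By dominated convergence, $e^{-s}J(s)\to0$ as $s\to\infty$. Put $\beta=(q+3)/\varepsilon$.

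Consider a live pair, and condition on the earlier generations. The region counted by $N(x,\eta)$ has area at most $6$, and $(M-z)u\le2C_0$. Apply the Mecke formula, and change variables to $(x-z)u$ and $\eta/u$. With sums over the points in the window, we get
$$\mathbb E\sum(u+a\eta/2)^{-q}\le\tfrac14u^{-q},\qquad \mathbb E\sum(u+a\eta/2)^{-q}e^{\beta Z}\le C_\beta\,u^{-q}J(\beta|z|).$$

Choose $C'$, depending on $\beta$, so that $C_\beta J(s)\le\frac12e^s+\frac14C'$ for all $s\ge0$. Give the pair the weight
$$u^{-q}(e^{\beta|z|}+C'),$$
and give each point in its window the weight
$$(u+a\eta/2)^{-q}(e^{\beta Z}+C').$$
The expected total weight of these points is at most half the weight of the pair. By (4.3), a child pair weighs no more than the point that produced it.

Weight the points in the window of the backbone by the same formula, with $u=0$. Those with $y\ge1/R$ have expected total weight at most $C_\varepsilon nR^q\le C_\varepsilon K^{q+2}$. Adding the points of all live pairs descended from them at most doubles this bound. A point with $Z>D$ has weight at least $e^{\beta D}=K^{q+3}$. By Markov's inequality, such a point occurs among them with probability at most $C_\varepsilon/K$. ∎

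### 4.4. The tops of paired branches

At height $j$ on a discrete branch, define the *forecast*
$$P_j=j+H(u_j).$$
This is the top of a continuous branch that has label $u_j$ at height $j$. Along a branch,
$$P_j-P_{j+1}=e(u_{j+1}),\qquad\text{where}\quad e(w)=\int_{\varphi(w)}^w\frac{ds}{\psi(s)}-1 .$$
The next lemma bounds the total effect of these steps along a path.

**Lemma 4.4.** *If $\varphi(w_1)\ge1/(2R)$ and $\varphi(w_{i+1})\ge w_i$ for all $i$, then*
$$\sum_i|e(w_i)|\le\kappa\log S+C\log\log K .$$

*Proof.* Expanding the cumulant function of a Bernoulli variable gives
$$\varphi(w)=\sigma pw-\frac{\sigma^2p(1-p)}{2a}w^2+\frac{\sigma^3p(1-p)(1-2p)}{6a^2}w^3+O(w^4).$$
Here $\sigma p=1-\ell$. At $\ell=0$, the two fractions equal $1$ and $\frac{2(\sigma-2)}{3(\sigma-1)}=1-\kappa$.

Let $w\le c_0$, where $c_0$ is a small constant, and write $Q=\ell w+w^2$. Then
$$w-\varphi(w)=Q\big(1-(1-\kappa)w+O(\ell+w^2)\big),\qquad w-\varphi(w)=Q\,(1+O(w)). \tag{4.4}$$
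We also have $\psi(w)=Q\big(1+\kappa w(1-Sw)_++O(\ell)\big)$, and $\psi'=2w+O(\ell+w^2)$ on $[\varphi(w),w]$. So on that interval,
$$\frac1{\psi(s)}=\frac1Q\Big(1-\kappa w(1-Sw)_++\frac{2w(w-s)}Q+O(\ell+w^2)\Big).$$
Integrating, we find
$$e(w)=\kappa w\min(1,Sw)+O(\ell+w^2).$$
By the second part of (4.4), it follows that $|e(w)|\le(w-\varphi(w))F(w)$, where
$$F(w)=\kappa\min(1/w,S)+\frac{C\ell}{\ell w+w^2}+C .$$
The function $F$ is nonincreasing, and the intervals $(\varphi(w_i),w_i)$ are disjoint. The terms with $w_i\le c_0$ therefore contribute at most
$$\int_{1/(2R)}^{c_0}F(w)\,dw\le\kappa\log S+C\log(1+2\ell R)+C,$$
and $\ell R\le(\log K)^3$.

By (2.2), there are at most $C$ terms with $w_i>c_0$. Each is at most $1+1/\varphi(c_0)\le C$. ∎

The next lemma is the maximum principle. It shows that passing to a child pair does not increase the error bound.

**Lemma 4.5.** *Suppose a live pair has a child pair with base heights $b'$ and $t'$. Let $P$ and $P'$ be the forecasts at height $b'$ of the discrete parent and child. Let $\bar t$ and $\bar t'$ be the tops of the continuous parent and child. If $\delta\ge65D$ and $|\bar t-P|\le\delta$, then $|\bar t'-P'|\le\delta$.*

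*Proof.* Let $y=a\eta$ and $y'=aE_i$ be the label increments of the two children. By Lemma 3.1(ii), together with $a\ge\frac12$ and $C_0\ge24$,
$$y'\ge y/2,\qquad|y-y'|\le Dy\,(8y+u/6). \tag{4.5}$$
Put $\Gamma(r,y)=r-H(H^{-1}(r)+y)$ for $r>0$, and $\Gamma(r,y)=0$ for $r\le0$. With $r=P-b'=H(u_{b'})$, we have
$$\bar t'=\bar t-\Gamma(\bar t-t',y),\qquad P'=P-\Gamma(r,y').$$
At a point $(\tilde r,\tilde y)$ with $\tilde r>0$, and with $w=H^{-1}(\tilde r)$,
$$\partial_1\Gamma=\frac{\psi(w+\tilde y)-\psi(w)}{\psi(w+\tilde y)}\in[0,1],\qquad\partial_2\Gamma=\frac1{\psi(w+\tilde y)} .$$

Let $A=64D$. We claim that
$$\Gamma(r-A,y)\le\Gamma(r,y')\le\Gamma(r+A,y). \tag{4.6}$$
Take $0<\tilde r\le r+A$, and $\tilde y$ between $y$ and $y'$. The derivative of $1/(\ell+w)$ in $\tilde r$ is $\psi(w)/(\ell+w)^2\in[0,2]$. Since $u_{b'}\ge u$, this gives $1/(\ell+w)\le1/u+2A$. As $Du\le1$, it follows that $A(\ell+w)\ge Du/3$. Hence, by (4.1) and (4.5),
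$$A\big(\psi(w+\tilde y)-\psi(w)\big)\ge A\tilde y\,(\ell+w+\tilde y/2)\ge Dy\,(u/6+8y)\ge|y-y'| .$$
Thus $\Gamma$ is nondecreasing along the line segment from $(r,y')$ to $(r+A,y)$. If $r>A$, it is nonincreasing along the line segment from $(r,y')$ to $(r-A,y)$. If $r\le A$, the first inequality in (4.6) is trivial. This proves (4.6).

The expression $\bar t-\Gamma(\bar t-t',y)$ is nondecreasing in both $\bar t$ and $t'$. Since $|t'-b'|\le D$ and $\delta-D\ge A$, (4.6) yields
$$\bar t'\le P+\delta-\Gamma(r+\delta-D,y)\le P'+\delta,$$
$$\bar t'\ge P-\delta-\Gamma(r-\delta+D,y)\ge P'-\delta. \qquad∎$$

**Corollary 4.6.** *On $\mathcal E$, every pair satisfies $|\bar t-\bar b|\le g_0$, where $g_0=\frac\kappa2\log K+CD$.*

*Proof.* For a pair attached to the backbones, Lemma 3.1 gives $y'\ge y/2\ge1/(2R)$ and $|y-y'|\le16Dy^2$. Therefore
$$|H(y)-H(y')|\le|1/y-1/y'|\le32D,$$
and the initial forecast is within $33D$ of $\bar t$.

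Follow the path from the backbone to the top of any paired discrete branch. Apply Lemma 4.5 at each change of branch, and Lemma 4.4 to the steps along branches. This gives
$$|\bar t-P_{\bar b}|\le65D+\kappa\log S+C\log\log K .$$
Finally, $u_{\bar b}\ge u_*$, so $0\le P_{\bar b}-\bar b\le1/u_*\le C$. ∎

### 4.5. Proof of Proposition 4.1

We first show that, on $\mathcal E$, the two segments of Section 4.3 are $(g_0+CD,D)$-close.

*The cores.* The discrete core consists of the backbone and, for each pair, the part of the discrete branch at heights at most $\bar t+D$. The continuous core consists of the backbone and, for each pair, the part of the continuous branch at heights at most $\bar b+D$. Paired children satisfy $b'\le\bar b$, $t'<\bar t$ and $|t'-b'|\le D$. So they are attached to these parts, and the cores are subtrees.

The two core arcs of a pair are nonempty. Their lower ends differ in height by at most $D$, and so do their upper ends. Let two points correspond if they lie on paired core arcs, or on the two backbones, and their heights differ by at most $D$.

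The height of $x\wedge y$ is the smaller of the two heights at which the paths to $x$ and $y$ leave, or end on, their last common branch. Each of these heights changes by at most $D$ under the correspondence. Property 2 of Definition 2.2 therefore holds with $\delta=D$.

*Distance to the cores.* By Corollary 4.6, points on paired branches are within $g_0$ of the core. Up to completion, every other point off the backbone descends from an unpaired child of a paired branch or of the backbone. If that child has length at most $CD$, the point is within $g_0+CD$ of the core. It remains to treat longer unpaired children.

Consider an unpaired continuous child with coordinates $(x,\eta)$ and base $t'$. If $\eta>\eta_*$, its length is at most $CD$. Otherwise its parent is not the backbone, and one of the following holds:

* the parent pair is not live, so that $\bar b-b\le CD$;
* $x>M$;
* the point is matched to a slot above $\bar b$.

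In each case $t'\ge\bar b-CD$. A descendant of this child has height at most $\bar t\le\bar b+g_0$. It also has a core ancestor at height $\min(t',\bar b+D)\ge\bar b-CD$. So it is within $g_0+CD$ of the core.

Consider an unpaired discrete child with base $b'$. If its slot is unmatched, or its parent pair is not live, then its label is at least $c/D$. Its length is then at most $CD$ by (2.2). Otherwise its slot is matched to a point with $t'\ge\bar t$, so that $b'\ge\bar t-D$. A descendant of this child has height at most $\bar b\le\bar t+g_0$, and has a core ancestor at height at least $\bar t-D$. This proves the claimed closeness.

*Returning to the original segment.* By Lemma 4.2, we can couple the $\psi$-segment with a $\psi_0$-segment of length $n$ so that they agree outside an event of probability $O((\log K)^{-2})$. Stretch its backbone linearly to length $\xi$, leaving the grafted trees unchanged. This alters heights by at most $|\xi-n|\le D$.

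The backbone points with $y\le1$ now form a Poisson process of intensity $2n/\xi$ on $(0,\xi]\times(0,1]$. Its relative entropy with respect to intensity $2$ is $O((\xi-n)^2/n)=O(K^{-1/2}\log K)$. Outside an event of probability $O(K^{-1/5})$, we may therefore take these points and their trees to be those of a continuous $(\ell,\xi)$-segment. The trees with $y>1$ have height at most $1$ and are not part of the core, so they can be resampled with the correct intensity.

The resulting segments are $(g_0+CD,2D)$-close. By Lemma 4.3, the total probability of failure is at most $C_\varepsilon(\log K)^{-2}\le(\log K)^{-3/2}$. ∎

## 5. Assembling the segments: Proof of the upper bounds

We construct a coupling under which, almost surely,
$$\limsup_{k\to\infty}\frac{d_{GH}(\mathrm{IPC}[k],\mathcal T[k])}{\log k}\le\frac\kappa2. \tag{5.1}$$
The extra edge below the root changes these distances by $O(1)$, and we ignore it.

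On $(0,\frac12]$, the intensities of the two parameter processes of Section 2.1 differ by a finite signed measure. We can thus couple the processes so that they differ there in only finitely many points. Condition on both, and let $\ell_1>\ell_2>\cdots$ be their common points in $(0,\frac12]$ below all discrepancies. Put $K_i=1/\ell_i$, so that $\log K_i\sim i$.

With i.i.d. exponentials $E_i$, define the lengths
$$\xi_i=\frac{E_i}{\ell_i},\qquad n_i=\Big\lceil\frac{E_i}{-\log(1-\ell_i)}\Big\rceil .$$
These have the correct laws and the same mean, and $|n_i-\xi_i|\le1+E_i$. By the strong law for independent centered variables of bounded variance,
$$\max_{j\le i}\Big|\sum_{m\le j}(n_m-\xi_m)\Big|=o(i)\qquad\text{a.s.} \tag{5.2}$$
Almost surely $i^{-2}\le E_i\le2\log i$ for all large $i$. So $(K_i,\ell_i,n_i,\xi_i)$ eventually satisfies the hypotheses of Proposition 4.1.

Choose a step function $\varepsilon(K)\to0$ that decreases so slowly that $K\ge K_0(\varepsilon(K))$ for large $K$. Given the lengths, couple the $i$th segments by Proposition 4.1 with $\varepsilon=\varepsilon(K_i)$ whenever it applies, independently for different $i$. Sample all other segments independently. Since $\sum_i(\log K_i)^{-3/2}<\infty$, only finitely many of these couplings fail. Hence, almost surely, the $i$th segments are $(g_i,\delta_i)$-close with
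$$g_i=(\kappa/2+o(1))\,i,\qquad\delta_i=o(i).$$
The parts of the two trees that precede segment $1$ are compact. They are therefore $(0,\delta_0)$-close for some finite random $\delta_0$, with every point corresponding to every point.

Let $I=I(k)$ be the first index by the end of which both backbones have passed height $k$. By (2.1), $I\sim\log k$. Take the union of the cores, and the union of the correspondences, up to segment $I$.

If $x$ lies in an earlier segment than $y$, then $x\wedge y$ is the last common ancestor of $x$ and the upper end of the backbone of its segment. These upper ends correspond. By (5.2), the heights at which corresponding segments begin differ by $o(I)$. The two concatenations are therefore
$$\big((\kappa/2+o(1))\log k,\ o(\log k)\big)\text{-close}.$$
They contain the balls of radius $k$, so Lemma 2.3 gives (5.1).

For the IIC and $\mathcal T_0$, take $\ell_i=0$ and $K_i=n_i=\xi_i=2^i$. The failure probabilities are again summable, and $\log K_{I(k)}=\log k+O(1)$. The same argument gives (5.1) for these trees.

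## 6. Lengths of trimmed trees: Proofs of Theorems 1.1–1.3

### 6.1. A stable functional

For a compact rooted tree $X$ and $s>0$, the *$s$-trimmed tree* is the set of points that have a descendant at distance $s$. Let $\Lambda_s(X)$ be its total length. Trimming and trimmed lengths are standard tools; see [6, 16]. We need the following sharp stability bound.

**Lemma 6.1.** *If $d_{GH}(X,X')<g$, then $\Lambda_{s+g}(X)\le\Lambda_s(X')+g$.*

*Proof.* Write $\operatorname{len}(x_1,\dots,x_m)$ for the length of the subtree spanned by the root and $x_1,\dots,x_m$. Then
$$\Lambda_s(X)=\sup_{m\ge0}\ \sup_{x_1,\dots,x_m\in X}\big(\operatorname{len}(x_1,\dots,x_m)-ms\big). \tag{6.1}$$
Indeed, removing the last $s$ units of each of the $m$ paths leaves a subset of the trimmed tree. Conversely, the trimmed tree has finitely many leaves, and extending each by length $s$ attains the supremum.

Twice $\operatorname{len}(x_1,\dots,x_m)$ is the length of the shortest closed tour through the root and these points. It is thus a minimum of sums of $m+1$ distances. Under a correspondence of distortion less than $2g$, the value of $\operatorname{len}$ changes by at most $(m+1)g$. Now apply (6.1). ∎

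### 6.2. Discretizing the limit

To treat both trees at once, we replace $\mathcal T$ by a discrete tree $\mathcal G$. We use the classical embedding of a branching process in a Brownian excursion (compare [14]).

In each tree grafted on the backbone, mark the points whose distance from the grafting point is an integer and which have a descendant at distance $1$ in that tree. Join each marked point to its marked ancestor one unit below. If the tree is grafted at height $t$ and has marked points, join the lowest of them by an edge to the backbone vertex $\lfloor t\rfloor$. This defines $\mathcal G$.

Every point of $\mathcal T$ is within distance $2$ of a marked point or an integer point of the backbone. Heights of common ancestors change by at most $2$. So the two trees are $(0,C)$-close, and
$$d_{GH}(\mathcal T[k],\mathcal G[k])\le C\qquad\text{for all }k. \tag{6.2}$$

We use the branching property [5, Theorem 4.2]. Under $\mathbb N_\ell$, given the tree below height $1$, the subtrees above that height are Poisson, with intensity $\mathbb N_\ell$ times the local time at height $1$. Given that height $1$ is reached, this local time is exponential with mean $e^{-\ell}/\mathbb N_\ell(\text{height}>1)$. The marked points therefore form a Galton–Watson tree with geometric offspring of mean $e^{-\ell}$.

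Let $X$ be the IPC or $\mathcal G$. Its *environment* consists of the positions and parameters of the trees attached to its backbone. Each such tree is rooted at a child of a backbone vertex. Given the environment, these are independent Galton–Watson trees with offspring variance at most $2$.

For a vertex $x$ off the backbone, let $1-\lambda(x)$ be the mean offspring in its tree. Let $q_\lambda(s)$ be the probability that such a tree reaches generation $s$. In both cases,
$$(1-\lambda)^sq_0(s)\le q_\lambda(s)\le q_0(s). \tag{6.3}$$
For the IPC, this follows by thinning a critical cluster. For $\mathcal G$, it follows from $q_\lambda(s)=1/\sum_{j=0}^s(1-\lambda)^{-j}$, which also gives $q_0(s)=1/(s+1)$.

For the IPC, $q_0(s+1)=1-(1-q_0(s)/\sigma)^\sigma$. Hence $x_s=2\sigma/((\sigma-1)q_0(s))$ satisfies
$$x_{s+1}=x_s+1+\kappa/x_s+O(x_s^{-2}).$$
This gives first $x_s=s+O(\log s)$, and then $x_s=s+\kappa\log s+O(1)$. Such logarithmic terms are classical; see [7] for binary trees. In both cases, then, there is a constant $c_X>0$ such that
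$$q_0(s)=\frac{c_X}s\Big(1-\frac{\kappa_X\log s+O(1)}s\Big),\qquad\kappa_{\mathrm{IPC}}=\kappa,\quad\kappa_{\mathcal G}=0. \tag{6.4}$$

### 6.3. Asymptotics of the trimmed length

**Proposition 6.2.** *Fix $0<\varepsilon<\frac14$. Let $V_k$ be $c_X$ times the number of vertices of $X[k]$ off the backbone. Almost surely, for all large integers $k$, we have $V_k\ge k^{2-\varepsilon}$ and*
$$\Lambda_s(X[k])=\frac{V_k}s\Big(1-\frac{\kappa_X\log s+O(1)}s\Big)$$
*for all integers $1\le s\le2k^{1/2-\varepsilon}$.*

*Proof.* Sums over $x$ will run over vertices off the backbone. Let $Y_j$ be the number of these at height $j$. We first show that, almost surely for large $k$,
$$\max_{j\le k}Y_j\le k^{1+\varepsilon},\qquad\sum_{|x|\le k}\lambda(x)\le k^{1+\varepsilon},\qquad V_k\ge k^{2-\varepsilon}. \tag{6.5}$$

Let $A_k$ be the number of attached trees rooted at height at most $k$. Given the parameter process, its increments are independent with bounded variances, and their means converge to a positive constant. So $A_k/k$ converges almost surely to that constant. From now on, condition on the environment.

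The process $(Y_j+A_k-A_j)_{0\le j\le k}$ is a nonnegative supermartingale started at $A_k$. A tree with $\lambda>0$ has expected size $1/\lambda$, so the sum in (6.5) has mean at most $A_k$. Each of the first two quantities in (6.5) therefore exceeds $k^{1+\varepsilon}/4$ with probability $O(k^{-\varepsilon})$, for large $k$.

For the third, let $h=\lfloor k^{1-\varepsilon/2}\rfloor$. For large $k$, there are $m\ge ck$ trees rooted at heights in $(k/4,k/2]$. By (2.1), all of them have $\lambda\le1/h$. The total size of their first $h$ generations has mean at least $cmh$ and variance at most $Cmh^3$. By Chebyshev's inequality, $V_k\ge ck^{2-\varepsilon/2}$ except with probability $O(k^{-\varepsilon/2})$.

The Borel–Cantelli lemma along powers of $2$, with monotonicity in $k$, now gives (6.5).

Let $I_x$ be the indicator that $x$ has a descendant $s$ generations above it. Counting edges by their upper ends, we have for $s\le k$
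$$\Lambda_s(X[k])=k-s+\sum_{|x|\le k-s}I_x .$$

Fix a residue class modulo $s$. List the vertices with $|x|\le k-s$ whose heights lie in this class, in order of height. Given the tree up to height $j$, the variables $I_x$ with $|x|=j$ are independent. They are determined by the tree up to height $j+s$. So the listed variables $I_x-q_{\lambda(x)}(s)$ are martingale differences. They are bounded by $1$ and have conditional variances at most $C/s$. Under (6.5), these variances sum to at most $v=Ck^{2+\varepsilon}/s^2$.

Freedman's inequality [8] says that such a martingale reaches absolute value $r$, with total conditional variance at most $v$, with probability at most $2\exp(-r^2/(2(r+v)))$. For $r=k^{1+\varepsilon}/s$, this is at most $2\exp(-ck^\varepsilon)$. Sum this bound over residue classes, over $s\le k$ and over $k$. We find that almost surely, for all large $k$ and all $s\le k$,
$$\Lambda_s(X[k])=\sum_{|x|\le k-s}q_{\lambda(x)}(s)+O(k^{1+\varepsilon}).$$

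By (6.3) and (6.4), $|q_\lambda(s)-q_0(s)|\le C\lambda$. By (6.5), at most $sk^{1+\varepsilon}$ vertices off the backbone have $k-s<|x|\le k$. Using also the second bound in (6.5), we obtain
$$\Lambda_s(X[k])=q_0(s)V_k/c_X+O(k^{1+\varepsilon}).$$
For $s\le2k^{1/2-\varepsilon}$, we have $k^{1+\varepsilon}\le4V_k/s^2$. The result now follows from (6.4). ∎

### 6.4. Proofs of the theorems

*Proof of Theorem 1.2.* Fix $0<\varepsilon<\frac14$. Let $k$ be large, and suppose that the conclusion of Proposition 6.2 holds at $k$ for both the IPC and $\mathcal G$. Write $V$ and $V'$ for their respective values of $V_k$. Put
$$g=\lfloor d_{GH}(\mathrm{IPC}[k],\mathcal G[k])\rfloor+1,\qquad s_2=\lfloor k^{1/2-\varepsilon}\rfloor,\qquad s_1=\lfloor s_2/\log k\rfloor .$$
We may assume that $g\le\log k$, since otherwise (6.6) below is immediate from (6.2). The additive term $g$ in Lemma 6.1 is then absorbed by the error terms of Proposition 6.2.

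At the larger scale, the inequality $\Lambda_{s_2+g}(\mathrm{IPC}[k])\le\Lambda_{s_2}(\mathcal G[k])+g$ gives
$$V\le V'\Big(1+\frac{C\log k}{s_2}\Big)\le V'\Big(1+\frac C{s_1}\Big).$$
At the smaller scale, the inequality $\Lambda_{s_1+g}(\mathcal G[k])\le\Lambda_{s_1}(\mathrm{IPC}[k])+g$ gives
$$V'\Big(1-\frac{g+C}{s_1}\Big)\le V\Big(1-\frac{\kappa\log s_1-C}{s_1}\Big).$$
Together these imply $g\ge\kappa\log s_1-C$. By (6.2),
$$d_{GH}(\mathrm{IPC}[k],\mathcal T[k])\ge\kappa\left(\tfrac12-\varepsilon\right)\log k-\kappa\log\log k-C. \tag{6.6}$$

Thus (6.6) holds for all $k\ge\max(k_1,k_2)$, where $k_1$ depends only on the IPC, $k_2$ depends only on $\mathcal T$, and both are almost surely finite. Their individual laws do not depend on the coupling. Since $\varepsilon$ is arbitrary, both assertions follow. ∎

*Proof of Theorem 1.1.* Take the coupling of Section 5, and combine (5.1) with Theorem 1.2. ∎

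*Proof of Theorem 1.3.* The upper bound was proved at the end of Section 5. The arguments of the present section apply to the IIC and $\mathcal T_0$ with $\lambda\equiv0$, and give the lower bounds. ∎
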